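\documentclass[english,prl,noshowpacs,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\def\mm{{\cal M}}
\def\tr{{\rm Tr}\,}

\begin{document}

\title{Radiatively Stable Neutrino Dark Energy in Grand Unified Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a non-supersymmetric $SO(10)$ model of neutrino dark energy in which the acceleron potential is finite to all orders in perturbation theory and is computed from the light neutrino mass matrix. We also find the smallest neutrino sector that allows this. In any weakly coupled, non-supersymmetric $SU(5)$ or $SO(10)$ theory in four dimensions with the observed quark mixing, an acceleron protected by symmetries cannot change the masses of three Majorana or three Dirac neutrinos. Protection requires one light sterile neutrino, and a finite potential requires two. For the inverse seesaw with a low $U(1)_R$ scale, five singlet fermions are then necessary and sufficient. The potential is obtained in closed form and can have the observed height with very small active-sterile mixing. In an extension with a $Z_N$ symmetry acting only on singlets, the mass of the heaviest relic neutrino changes by a factor of five along the potential.
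\end{abstract}
\maketitle

\section*{Introduction}

The dark energy density, $\rho_{DE}\simeq2.5\times10^{-11}$~eV$^4$, is close to the fourth power of a neutrino mass. Models of mass varying neutrinos (MaVaNs) connect the two by letting the neutrino masses depend on a light scalar, the acceleron \cite{fnw}. Recent indications of evolving dark energy \cite{desi} have renewed interest in them \cite{rodrigues}. These models face two difficulties. Loops tend to generate an acceleron potential far above $\rho_{DE}$ \cite{doran,fnw}, and neutrino perturbations are unstable if the acceleron follows its minimum adiabatically \cite{azk}. Bhatt, Gu, Sarkar and Singh \cite{bgss} embedded MaVaNs in an $SO(10)$ grand unified theory (GUT) with a TeV scale $U(1)_R$, and found that at least three singlet fermions are needed. They assumed the acceleron potential and did not examine its radiative stability.

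The usual way to protect the potential is to make the acceleron a pseudo-Nambu-Goldstone boson \cite{hillross}. Barbieri, Hall, Oliver and Strumia \cite{bhos} coupled it to light right-handed neutrinos; see also Ref.~\cite{damico}. The models of Ref.~\cite{bhos} forbid Majorana masses for the active neutrinos, and their potential depends on the cutoff unless there is supersymmetry, which was also used in Ref.~\cite{fnwsusy}. The seesaw model of Ref.~\cite{hmps} has a finite one-loop potential, whose scale is the Dirac mass. Most recently, Bittar and Wagner \cite{bw} obtained a potential of order $m_\nu^4$ with three Majorana neutrinos. They impose a lepton flavor selection rule, and a logarithmic dependence on the ultraviolet matching remains. None of these models is unified.

In this article we show that the model of Ref.~\cite{bgss} is not radiatively stable, and that no symmetry can cure this in an $SU(5)$ or $SO(10)$ theory with only three light neutrinos. In particular, the selection rule of Ref.~\cite{bw} cannot follow from a symmetry of such a theory. We prove that a finite potential needs two light sterile neutrinos, and we give an $SO(10)$ model that attains this bound to all loop orders. It uses neither supersymmetry nor a lepton flavor symmetry, and the Majorana mass matrix of the active neutrinos is arbitrary.

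We borrow three known tools. The first is collective symmetry breaking \cite{collective}. The second is the cancellation of a potential among $Z_N$ copies \cite{hillross,hook}, recently applied to mass varying dark matter in Ref.~\cite{delaunay}, where extensions to neutrinos are also discussed. The third is the level crossing of relic neutrinos with a sterile state of varying mass \cite{hungpas}.

\section*{The Model}

Let the acceleron be ${\cal A}=f\theta$. Weyl fermions with a symmetric mass matrix $\mm(\theta)$ generate the potential
\begin{equation}
V=-\frac{1}{16\pi^2}\int_0^{\Lambda^2}\!x\,dx\,\ln\det(x+\mm^\dagger\mm)
=-\frac{\Lambda^2}{16\pi^2}\tr\mm^\dagger\mm+\frac{\ln\Lambda^2}{32\pi^2}\tr(\mm^\dagger\mm)^2+\dots,
\label{cw}
\end{equation}
where the omitted terms are constant or finite. In Ref.~\cite{bgss} each right-handed neutrino has a Dirac mass $M_h\sim1$~TeV with a singlet, whose Majorana mass $M_s\sim1$~eV varies with $\theta$. For this pair, $\tr(\mm^\dagger\mm)^2=2M_h^4+4M_h^2|M_s|^2+|M_s|^4$. Even if the quadratic divergence is discarded, there remains
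\[
\Delta V=\frac{M_h^2|M_s(\theta)|^2}{8\pi^2}\ln\frac{\Lambda^2}{M_h^2}\gtrsim10^{22}~{\rm eV}^4 ,
\]
which is more than 32 orders of magnitude above $\rho_{DE}$.

We keep the gauge structure of that model,
\[
SO(10)\stackrel{M_U}{\longrightarrow}SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}
\stackrel{M_R}{\longrightarrow}G_{3211}\stackrel{v_R}{\longrightarrow}G_{321}.
\]
Here $G_{3211}$ has $U(1)_R$ in place of $SU(2)_R$, $G_{321}$ is the standard model group, and $v_R$ is in the multi-TeV range. The scalars are a ${\bf54}$, a ${\bf45}$, two real ${\bf10}$'s and a spinor $C({\bf16})$, whose component $\chi_R$ acquires the value $v_R$. We add a complex singlet $\Sigma=fe^{i\theta}/\sqrt2$, with $f$ near the reduced Planck mass $M_P$. The fermions are three families ${\bf16}_i$, three singlets $S_i$, and $2N$ further singlets $s_j,t_j$ with $j=0,\dots,N-1$.

The Lagrangian is ${\cal L}_0+{\cal L}_1$. The first part contains all operators, of any dimension, that are invariant under
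\begin{equation}
\Gamma=SO(10)\times U(1)_X\times U(2N)\times U(1)_\Sigma .
\label{gamma}
\end{equation}
The fields $S_i$ and $C$ have $X=1$, and all others have $X=0$. The group $U(2N)$ acts on $s_j,t_j$, and $U(1)_\Sigma$ shifts $\theta$. The global factors act on no fermion with gauge charges, so they have no gauge anomalies. The renormalizable Yukawa couplings are ${\bf16}_i{\bf16}_j{\bf10}$ and $F_{ij}{\bf16}_iC^\dagger S_j$. No texture is imposed on them, and operators with the ${\bf45}$ can correct the charged fermion mass relations as usual. We take the vacuum with $\langle\chi_L\rangle=0$, which preserves the lepton number $X-(B-L)$.

The symmetry $\Gamma$ is broken only by small masses of gauge singlets,
\begin{equation}
-{\cal L}_1=\frac12\mu_{ij}S_iS_j+\epsilon_iS_is_0+\sum_{j=0}^{N-1}\Big[a\,s_jt_j+\frac12\,b\Big(\theta+\frac{2\pi j}{N}\Big)t_jt_j\Big]+{\rm h.c.},
\qquad b(\theta)=b_0+b_1e^{i\theta},
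\label{soft}
\end{equation}
with $a>0$. The \emph{minimal model} has $N=1$ and $b_0=0$, so it contains five singlets. The \emph{$Z_N$ model} has $N\ge3$ and arbitrary $b_0,b_1$. We shall see that loops preserve the form of Eq.~(\ref{soft}) up to negligible terms.

These masses can be induced by heavy scalars $\eta$, as in Ref.~\cite{bgss}, provided that the $\eta$ fill multiplets of $\Gamma$ and only their tadpoles break it. A tadpole of $(10~{\rm TeV})^3$ and a mass of $10^{11}$~GeV give $\langle\eta\rangle=0.1$~eV. The tadpoles transform like the masses they induce, so the arguments below are unchanged.

\section*{Gauge Coupling Evolution}

The new singlets do not enter the one-loop running, and this breaking chain is well studied \cite{chain}. We only check that it is viable. The left-right singlet of the ${\bf45}$ is odd under D-parity \cite{chain}. We can therefore leave $\chi_L$ and the $SU(2)_L$ triplet at $M_U$, whereas Ref.~\cite{bgss} kept them at $M_R$.

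With two Higgs doublets, the one-loop coefficients below $M_R$ are $(-7,-3,\frac{21}{5})$ for $SU(3)_c$, $SU(2)_L$ and $U(1)_Y$. When kinetic mixing is included, the $G_{3211}$ stage does not change them, since its extra fields are $G_{321}$ singlets. Above $M_R$ the light scalars are two real bi-doublets, $\chi_R$ and a real $SU(2)_R$ triplet. The coefficients for $SU(3)_c$, $SU(2)_L$, $SU(2)_R$ and $U(1)_{B-L}$ are then $(-7,-3,-\frac52,\frac{17}{4})$, and the hypercharge combination is $\frac35(-\frac52)+\frac25\cdot\frac{17}{4}=\frac15$.

Put $\tau=\ln(M/M_Z)/2\pi$ and $\alpha^{-1}_{3,2,1}(M_Z)=8.5,\,29.6,\,59.0$. Unification requires
\[
\alpha_U^{-1}=8.5+7\tau_U=29.6+3\tau_U=59.0-\tfrac{21}{5}\tau_R-\tfrac15(\tau_U-\tau_R),
\]
which gives $M_U=2.3\times10^{16}$~GeV, $M_R=3\times10^{10}$~GeV and $\alpha_U^{-1}=45.4$. With the lifetime estimate of Ref.~\cite{bgss}, the limit of $2.4\times10^{34}$ years on $p\to e^+\pi^0$ \cite{sk} requires $M_U>4.5\times10^{15}$~GeV. This leaves a factor of five for two-loop and threshold corrections.

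\section*{Neutrino Masses And The Number Of Singlets}

The Yukawa couplings give the mass terms $\nu^TM_D\nu^c+S^TM_h\nu^c$, where $M_h=F^Tv_R$, and we take both matrices to be invertible. Three Dirac fermions become heavy. Three combinations of $\nu$ and $S$ remain massless in ${\cal L}_0$, and these are the active neutrinos. Their component in $S$ is given by the matrix $\Theta\simeq-(M_h^T)^{-1}M_D^T$. As in any inverse seesaw with surplus singlets \cite{inverse}, the light states have a mass matrix
\begin{equation}
\mm=\begin{pmatrix}m&D\\ D^T&B\end{pmatrix}.
\label{light}
\end{equation}
Here $m=\Theta^T\mu\Theta$, and the only nonzero column of $D$ is $d=\Theta^T\epsilon$, which couples to $s_0$. The block $B=B_0+B_1e^{i\theta}$ is the mass matrix of $s_j,t_j$ in Eq.~(\ref{soft}). Since $\Theta$ is invertible, $m$ and $d$ are arbitrary, and all oscillation data can be fitted.

We now show that the light singlets cannot be avoided. Consider any weakly coupled, non-supersymmetric $SU(5)$ or $SO(10)$ theory in four dimensions, with the standard embedding of $G_{321}$, finitely many fields and operators of any dimension. Write its Lagrangian as ${\cal L}_0+{\cal L}_1$, where ${\cal L}_0$ has a compact internal symmetry group $\Gamma$. The small terms ${\cal L}_1$ may have any texture, and they contain all nonderivative couplings of $\theta$. We assume that ${\cal L}_0$ gives $G_{321}$ invariant masses to all fermions except the three families and some $G_{321}$ singlets. We also assume that it gives the quarks their observed masses and mixing, and makes the extra gauge bosons heavier than the $Z$. The light neutral fermions are three active neutrinos and $k$ sterile ones, with a mass matrix (\ref{light}) whose blocks may all depend continuously on $\theta$.

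We call the acceleron \emph{protected} if $\tr\mm^\dagger\mm$ is independent of $\theta$ and remains so under all small $\Gamma$ invariant changes of ${\cal L}_0$. A cancellation that does not survive such changes is not due to a symmetry. By Eq.~(\ref{cw}), symmetries can make the potential \emph{finite} only if the same holds for $\tr(\mm^\dagger\mm)^2$ as well. Our result is the following.

\emph{If the acceleron is protected, then}
\begin{equation}
m(\theta)=e^{i\alpha(\theta)}m(0),\qquad DD^\dagger={\rm const},\qquad\tr B^\dagger B={\rm const}.
\label{rigid}
\end{equation}
\emph{The neutrino masses can then vary only if $k\ge1$. If the potential is also finite, they can vary only if $k\ge2$.}

The first step is to show that any $T\in\Gamma$ which fixes the vacuum acts on the three lepton doublets by a common phase. The argument combines a known fact about quark mixing \cite{lns} with a counting method used in other no-go theorems for GUTs \cite{counting}.

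Since $T$ preserves the gauge boson masses, it maps the gluons, the photon, the $W$ and the $Z$ to themselves. It thus defines an automorphism of the $G_{321}$ algebra. This automorphism preserves the net chiral fermion content, in particular the three copies of $(3,2)_{1/6}$. It must therefore fix $Y$ and be inner on $SU(3)_c$. It also preserves the photon, so it fixes $T_{3L}$. After multiplying $T$ by an unbroken color and electromagnetic transformation, we may assume that it commutes with $G_{321}$.

The action of $T$ on the quark doublets commutes with $M_uM_u^\dagger$ and $M_dM_d^\dagger$. The quark masses are distinct, so this action is diagonal in both mass bases. No CKM element vanishes, so it is a common phase. Since $M_d$ is invertible, $T$ also acts on the three $d^c$ by a common phase.

An automorphism of the $SU(5)$ algebra that is trivial on $G_{321}$ is a hypercharge rotation. Every automorphism of the $SO(10)$ algebra is conjugation by an element of $O(10)$. The centralizer of $G_{321}$ in $O(10)$ is generated by hypercharge and by the $U(1)$ that commutes with $SU(5)$. In both cases, multiplying $T$ by a hypercharge rotation gives a transformation $T'$ that commutes with $SU(5)$ and preserves all $G_{321}$ invariant masses.

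Let $n(w,\lambda)$ count the left-handed fermions of the full theory with $SU(5)$ weight $w$ and $T'$ eigenvalue $\lambda$. The difference
\[
n(w,\lambda)-n(-w,\lambda^{-1})
\]
is invariant under the Weyl group, because each eigenspace of $T'$ is a representation of $SU(5)$. A $G_{321}$ invariant mass pairs $(w,\lambda)$ with $(-w,\lambda^{-1})$, so heavy fermions cancel in this difference. The weights of $d^c$ and of the lepton doublet $\ell$ form a single Weyl orbit, that of the $\overline{\bf5}$, and no light fermion has the opposite weights. Hence, for each $\lambda$, the number of light $\ell$ multiplets equals the number of light $d^c$ multiplets. The three doublets therefore share one eigenvalue, as claimed.

For the second step, consider the kinetic term $Z_{ij}\,\ell_i^\dagger i\bar\sigma^\mu D_\mu\ell_j$. By the first step it is invariant under the unbroken subgroup of $\Gamma$ for every Hermitian $Z$. It is then the vacuum value of a $\Gamma$ invariant operator: one defines its coefficient on the orbit of the vacuum by the group action and extends it smoothly \cite{cwz}. Add this operator with a small coefficient and restore canonical normalization. This replaces $m$ by $K^TmK$ and $D$ by $K^TD$, where $P=KK^\dagger$ is an arbitrary Hermitian matrix near the identity. Protection requires
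\[
\tr(m^\dagger P^TmP)+2\,\tr(D^\dagger P^TD)+\tr B^\dagger B
\]
to be independent of $\theta$ for all such $P$. This is a polynomial in $P$, so each of its three homogeneous parts is independent of $\theta$ for every Hermitian $P$.

Taking $P=uu^\dagger$, we find that $|u^Tm(\theta)u|$ and $u^TDD^\dagger u^*$ are constant for every vector $u$. The second condition fixes $DD^\dagger$. If $m(0)=0$, the first gives $m(\theta)=0$. Otherwise $u^Tm(\theta)u/u^Tm(0)u$ is holomorphic in $u$ and has modulus one, so it does not depend on $u$. This proves Eq.~(\ref{rigid}).

\textbf{Case 1: $k=0$.} The mass matrix changes only by an overall phase, so the masses and mixings are constant.

\textbf{Case 2: $k=1$.} Now $D$ is a vector, which by Eq.~(\ref{rigid}) changes only by a phase, and $B$ is a number of fixed modulus. By rephasing the fields we make $m$ and $D$ constant. If $m=0$ or $D=0$, one more rephasing makes $B$ constant. Otherwise we use
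\begin{equation}
\tr(\mm^\dagger\mm)^2={\rm const}+4\,{\rm Re}\big[B(\theta)\,u^Tmu\big],\qquad u=PD^* .
\label{quartic}
\end{equation}
If the potential is finite, this is independent of $\theta$ for $P$ near the identity, and hence for all Hermitian $P$. Up to a phase, every vector has the form $PD^*$, so we can choose $u^Tmu\ne0$. Then $B(\theta)$ lies on both a line and a circle, and by continuity it is constant. This completes the proof.

Equation (\ref{rigid}) also excludes varying masses for pure Dirac neutrinos, which have $m=B=0$. For any $k$, it shows that the effective masses of beta decay and double beta decay, given by $m_\beta^2=(mm^\dagger+DD^\dagger)_{ee}$ and $m_{\beta\beta}=|m_{ee}|$, cannot depend on the acceleron.

In the inverse seesaw, three singlets pair with the $\nu^c$. Protection thus needs at least four singlets, and a finite potential needs at least five. Four suffice for protection. Keep $\mu$ and one light singlet $s$ with mass terms $\epsilon_iS_is+\frac12be^{i\theta}ss$. The invariants of degree two are $\mu\mu^*$, $\epsilon\epsilon^*$ and $|b|^2$, all independent of $\theta$, while Eq.~(\ref{quartic}) shows that the masses generically vary. We show next that five suffice for a finite potential, at every loop order.

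\section*{The Acceleron Potential}

Treat $\mu$, $\epsilon$, $B_0$ and $B_1$ as spurions of the group (\ref{gamma}). Here $\epsilon$ is a $3\times2N$ matrix whose only nonzero column belongs to $s_0$. By $U(1)_\Sigma$, a term in the potential depends on $\theta$ only if it has unequal numbers of $B_1$ and $B_1^\dagger$. We claim that \emph{in both models every $\theta$ dependent invariant has degree at least six in the spurions.}

We allow the family indices to be contracted with arbitrary tensors. Every $U(2N)$ invariant is a sum of products of $\mu$, $\mu^*$, closed traces and open chains. The traces are $\tr(B^\dagger B\cdots B^\dagger B)$, and the chains are
\[
\epsilon\epsilon^\dagger,\quad\epsilon B^\dagger\epsilon^T,\quad\epsilon B^\dagger B\epsilon^\dagger,\quad\epsilon B^\dagger BB^\dagger\epsilon^T,\quad\dots
\]
and their conjugates. In these expressions each $B$ stands independently for $B_0$ or $B_1$.

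The matrix $B_1$ acts only on the $t_j$, so a chain vanishes if $B_1$ stands next to $\epsilon$. A $\theta$ dependent chain thus has at least three $B$'s. With exactly three it has degree five and carries $X$ charge, so it needs one more factor. With more it has degree at least six.

In the minimal model, the rotation $s_0\to e^{-i\alpha/2}s_0$, $t_0\to e^{i\alpha/2}t_0$ leaves $B_0$ fixed and multiplies $B_1$ by $e^{i\alpha}$. All traces are therefore independent of $\theta$. In the $Z_N$ model, the cyclic permutation of the pairs does the same with $\alpha=2\pi/N$. A $\theta$ dependent trace then needs at least $N$ factors of $B_1$ or at least $N$ factors of $B_1^\dagger$. Since $B$ and $B^\dagger$ alternate, its degree is at least $2N\ge6$. This proves the claim.

Now integrate out all fields with masses at or above $M_W$, to any loop order. The coefficients of the effective Lagrangian are power series in the spurions that respect $\Gamma$, and this has three consequences.

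First, the $\theta$ dependent vacuum term starts at degree six. Each spurion has the dimension of mass, so this term is divided by the square of a heavy scale. Terms of degree two and four, which would carry $M_U^2$, $M_h^2$ or $\ln\Lambda$, are independent of $\theta$.

Second, at degree one the symmetry only permits overall rescalings of $B_0$ and $B_1$ and linear maps on the family indices of $\mu$ and $\epsilon$. The light mass matrix keeps its form, with renormalized $m$, $d$, $a$, $b_0$ and $b_1$. Other entries start at degree three and are divided by the square of a heavy scale.

Third, the light neutral fermions have no color or electric charge. All their remaining interactions are suppressed by $M_W^{-2}$, or by inverse powers of $f$ and $M_P$.

The $\theta$ dependent part of the full potential is therefore the free determinant (\ref{cw}) of the renormalized matrix (\ref{light}), plus terms of degree six or more divided by heavy scales. Let $\bar\mu$ be the largest singular value of $\mu$ and $\bar M$ the largest light mass. From the list of invariants, these terms are at most of order
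\begin{equation}
\delta V\sim\frac{(\bar\mu+\bar M)|\epsilon|^2\bar M^3+N^2\bar M^6}{M_W^2},
\label{error}
\end{equation}
up to logarithms.

The determinant can be found exactly. Choose the basis $m={\rm diag}(m_1,m_2,m_3)$ with $m_i\ge0$, put $x=p^2$, and write
\[
\det(x+\mm^\dagger\mm)=\det\begin{pmatrix}p&\mm\\-\mm^*&p\end{pmatrix}.
\]
The field $s_0$ couples with strengths $g_r=(d_1,d_2,d_3,a)$ to four fields of Majorana mass $m_r=(m_1,m_2,m_3,b)$, which do not couple to each other. Eliminating each of them gives a factor $x+|m_r|^2$ and adds
\[
\frac{1}{x+|m_r|^2}\begin{pmatrix}p|g_r|^2&-g_r^2m_r^*\\ g_r^{*2}m_r&p|g_r|^2\end{pmatrix}
\]
to the $2\times2$ block of $s_0$. The determinant of these five fields is thus $R\prod_i(x+m_i^2)$, where
\begin{equation}
R=(x+|b|^2)\big[x(1+A)^2+|G|^2\big]+2a^2x(1+A)+a^4+2a^2\,{\rm Re}(bG),
\label{R}
\end{equation}
\[
A=\sum_i\frac{|d_i|^2}{x+m_i^2},\qquad G=\sum_i\frac{m_id_i^2}{x+m_i^2}.
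\]
For $d=0$ this reduces to
\[
R_0=(x+a^2)^2+x|b|^2=(x+M_-^2)(x+M_+^2),\qquad M_\pm=\sqrt{a^2+|b|^2/4}\pm|b|/2 .
\]
Each pair with $j\ne0$ contributes a factor $R_0$ at its shifted angle.

\section*{Dark Energy}

As in other quintessence models, we assume that the vacuum energy vanishes at the minimum of the potential. In the examples we take normal ordering with $m_3=50$~meV and $d=(0,0,d_3)$. This direction only shortens the formulas and plays no role in the protection.

\textbf{Case 1: the minimal model.} Take $b_1>0$. Then $R=\bar R(x)+2a^2b_1{\rm Re}(e^{i\theta}G)$ with $\bar R$ independent of $\theta$, and
\begin{equation}
V(\theta)={\rm const}-\frac{1}{16\pi^2}\int_0^\infty x\,dx\,\ln\Big[1+\frac{2a^2b_1\,{\rm Re}(e^{i\theta}G)}{\bar R}\Big].
\label{exact}
\end{equation}
The integrand falls as $x^{-2}$, so the integral converges. For real $d_i$, to order $d^2$,
\begin{equation}
V=V_1(1-\cos\theta),\qquad V_1=\frac{a^2b_1}{8\pi^2}\sum_im_id_i^2\,\big[u\ln u\big]_{m_i^2,M_-^2,M_+^2}.
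\label{cosine}
\end{equation}
The bracket arises from partial fractions and denotes the divided difference
\[
[g]_{u_1,u_2,u_3}=\sum_r\frac{g(u_r)}{\prod_{q\ne r}(u_r-u_q)} .
\]

Choose $a^2=0.02$~eV$^2$, $b_1=0.1$~eV and $d_3=0.6$~meV. The sterile masses are $0.1$ and $0.2$~eV, and the bracket equals $2\ln2/(15m_3^2)$. This gives
\[
V_1=1.7\times10^{-11}~{\rm eV}^4 .
\]
The height $2V_1$ exceeds $\rho_{DE}$, so by continuity some initial angle gives the observed density today. The zero of the determinant near $x=-m_3^2$ shows that the heaviest active mass contains the term
\[
\frac{a^2b_1d_3^2\cos\theta}{(M_-^2-m_3^2)(M_+^2-m_3^2)}=2.6\times10^{-6}\cos\theta~{\rm eV}.
\]
In this example the neutrino loop supplies the dark energy, but the mass variation is small.

\textbf{Case 2: the $Z_N$ model.} Here the variation can be large. For simplicity choose the renormalized values $b_0=-b_1=\hat b/2>0$, so that $y\equiv|b|^2=\hat b^2\sin^2(\theta/2)$ and ${\rm Re}\,b=y/\hat b$. Write $V=V_N+V_d$, where $V_N$ is the potential at $d=0$ and $V_d$ comes from $\ln(R/R_0)$.

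Define $\kappa(x)>0$ by $\sinh(\kappa/2)=(x+a^2)/(\hat b\sqrt x)$. Then $R_0=\frac14x\hat b^2e^\kappa|1-e^{-\kappa+i\theta}|^2$. Taking the product over the $N$ shifted angles gives
\[
V_N={\rm const}-\frac{1}{16\pi^2}\int_0^\infty x\,dx\,\ln\big|1-e^{-N\kappa+iN\theta}\big|^2 .
\]
We have $\kappa\ge\kappa_0$, where $\sinh(\kappa_0/2)=2a/\hat b$. Substituting $x=\hat b^2\sinh^2(z/2)$, we also have $\kappa\ge z$, and hence $\int x\,e^{-3\kappa}dx\le3\hat b^4/160$. It follows that
\begin{equation}
|V_N'(\theta)|\le\frac{N}{8\pi^2}\int_0^\infty\frac{x\,dx}{e^{N\kappa}-1}\le\frac{3N\hat b^4}{1280\pi^2}\,\frac{e^{-(N-3)\kappa_0}}{1-e^{-N\kappa_0}} .
\label{ripple}
\end{equation}

For real $d_i$, Eq.~(\ref{R}) gives
\[
\frac{R}{R_0}=\frac{[x(1+A)+a^2]^2+xG^2+y\,[x(1+A)^2+G^2+2a^2G/\hat b]}{(x+a^2)^2+xy}.
\]
This ratio increases with $y$, because $(1+A)(x+a^2)>x(1+A)+a^2$, $x+a^2>x$ and $G\ge0$. So $V_d$ decreases monotonically from $\theta=0$ to $\theta=\pi$. To order $d^2$,
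\[
\ln\frac{R}{R_0}=2A-\frac{2a^2\,[(x+a^2)A-yG/\hat b]}{R_0},
\]
and partial fractions give
\begin{equation}
V_d={\rm const}-\frac{a^2d_3^2}{8\pi^2}\,W,\qquad W=\big[u(u-c)\ln(u/a^2)\big]_{m_3^2,M_-^2,M_+^2},\qquad c=a^2-\frac{m_3y}{\hat b}.
\label{W}
\end{equation}

Choose $a=70$~meV, $\hat b=480$~meV, $d_3=0.35$~meV and $N=45$. As $\theta$ goes from $0$ to $\pi$, the mass $M_-$ falls from $70$ to $10$~meV. At $M_-=70,\,50,\,35$ and $10$~meV, Eq.~(\ref{W}) gives $W=0.701,\,0.897,\,1.457$ and $4.298$. The height of the potential is thus $2.7\times10^{-11}$~eV$^4$. Since $e^{-\kappa_0}=9/16$, Eq.~(\ref{ripple}) gives $|V_N'|<2\times10^{-14}$~eV$^4$, which is negligible.

The level $M_-$ meets $m_3$ at $\sin(\theta/2)=0.1$. At this angle the two zeros of the determinant near $x=-m_3^2$ satisfy, to leading order in $d_3$,
\[
(x+m_3^2)^2(M_+^2-m_3^2)=2a^2d_3^2\,(a^2-m_3^2-m_3\,{\rm Re}\,b).
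\]
The crossing is therefore avoided, with a mass gap $\Delta=1.09\,d_3$. For $|\dot\theta|\lesssim H_0$, the adiabaticity parameter $\Delta^2/|\dot M_-|$ exceeds $10^{26}$.

If the acceleron starts before the crossing, the relic $\nu_3$ population follows the lower level and becomes sterile. Its mass is $35$~meV once the potential has fallen by $21\%$ of its height, and $10$~meV at the minimum. Away from the crossing, oscillation experiments still see an active state at $50$~meV. How far this evolution has gone by today depends on $f$ and on the initial angle.

If instead $a<m_3$, the relic neutrinos follow $M_+$ after the crossing and their mass grows. For $M_+\gg a,m_3$, Eq.~(\ref{W}) becomes
\[
V_d\simeq{\rm const}-\frac{a^2d_3^2}{4\pi^2}\ln m_{\rm relic}.
\]
This is the logarithmic MaVaN potential of Fardon, Nelson and Weiner \cite{fnw}, with a calculable coefficient.

We close with the checks common to both examples. If $\Theta_{\min}$ is the smallest singular value of $\Theta$, then $\bar\mu\le m_3/\Theta_{\min}^2$ and $|\epsilon|\le d_3/\Theta_{\min}$. For $\Theta_{\min}=10^{-3}$, the correction (\ref{error}) is about $10^{-19}$~eV$^4$ or less, eight orders of magnitude below $\rho_{DE}$. It grows no faster than $\Theta_{\min}^{-4}$ for smaller mixing.

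The acceleron obeys $\ddot{\cal A}+3H\dot{\cal A}=-V'(\theta)/f$, where we neglect the small force from the relic neutrinos. If it starts at rest, then $|\dot{\cal A}|\le\max|V'|/(3Hf)$. Indeed, the speed cannot increase when it reaches this bound, and the bound grows with time. Its equation of state therefore satisfies
\begin{equation}
1+w=\frac{\dot{\cal A}^2}{\rho_{\cal A}}\le\frac{\Omega_{\cal A}}{3}\Big(\frac{M_P}{f}\Big)^2\Big(\frac{\max|V'|}{\rho_{\cal A}}\Big)^2 .
\end{equation}
For the minimal example with $f=M_P$ and $\Omega_{\cal A}=0.69$, this gives $w\le-0.89$ today.

For $f\sim M_P$ the acceleron mass is of order $H_0$, so the adiabatic regime of Ref.~\cite{azk} is never reached. Inside the horizon, the scalar force adds a source $3\beta^2\Omega_\nu H^2\delta_\nu$ to the growth equation of the neutrino density contrast $\delta_\nu$, where $\beta=M_P|d\ln m_{\rm relic}/d{\cal A}|$ \cite{bjaelde}. For $f=M_P$, the two examples have $\beta\lesssim5\times10^{-5}$ and $\beta\lesssim\hat b/4a=1.7$. With $\Omega_\nu\lesssim0.004$, the source is below $0.04H^2\delta_\nu$, so there is no rapid instability.

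The squared active-sterile mixing is at most about $1.0\times10^{-4}$ in the minimal example. In the $Z_N$ example near $\theta=0$ it is $d_3^2(a^2+m_3^2)/(a^2-m_3^2)^2=1.6\times10^{-4}$. We assume that reheating does not produce the light singlets. They are initially heavier than $\nu_3$, so their production by oscillations is nonresonant. The relation $(\Delta m^2/{\rm eV}^2)\sin^42\vartheta\simeq1.7\times10^{-5}\ln^2(1-\Delta N_{\rm eff})$ \cite{dv} then gives the estimate $\Delta N_{\rm eff}\approx0.01$ in both cases.

\section*{Conclusions}

We have determined when neutrino dark energy can be protected by symmetries in a weakly coupled, non-supersymmetric $SU(5)$ or $SO(10)$ theory in four dimensions. Quark mixing and unification leave no unbroken symmetry that distinguishes the lepton doublets. A protected acceleron can therefore change the neutrino masses only if there is a light sterile neutrino, and a finite potential requires two. In the framework of Ref.~\cite{bgss}, the minimum number of singlet fermions rises from three to five. With five, the potential is given by Eq.~(\ref{exact}) to all loop orders, up to the power corrections (\ref{error}). Further singlets allow the relic neutrino mass to change by a large factor while the potential remains finite.

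Our arguments are perturbative and do not cover a possible violation of the global symmetries by quantum gravity. They do not explain the vanishing of the vacuum energy at the minimum, or why acceleration begins now. The examples show that the observed scale can be reached, but we have not fitted them to cosmological data.

\end{document}
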